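\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Stable and convergent truncation of circular cumulant chains at arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Truncated circular cumulant chains have so far been stabilized only empirically, for up to about $20$ cumulants and close to the Ott--Antonsen manifold. We introduce a parameter-free limiter that changes only the last equation of the chain. We prove that the limited chain has a global solution, consistent with a probability distribution, for every order $N\ge2$, every initial distribution and every noise strength $\sigma\ge0$, including under mean-field coupling. The error decreases geometrically in $N$ without noise and factorially with noise. Up to a constant and a factor $N^2$, respectively, no method based on the first $N$ initial cumulants has better worst-case rates. At a distance $\delta$ from the Ott--Antonsen manifold the error is $O\big((\delta^2+\sigma^2)(\delta+\sigma^2)^{N-1}\big)$, whereas the Bernstein--Szeg\H{o} closure has an error of order $\delta^2$ for every $N$.
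\end{abstract}

\section{Introduction}
Weakly interacting self-sustained oscillators can be described by their phases alone~\cite{Winfree,Kuramoto}. When the forcing enters through the first harmonic of the phase, the Watanabe--Strogatz~\cite{WS,MMS} and Ott--Antonsen (OA)~\cite{OA} theories reduce a large population to a few collective variables. Exact reductions off the OA manifold are also available for Lorentzian heterogeneity and Cauchy noise~\cite{CP}. They do not cover the population
\begin{equation}
\dot\varphi_k=\Omega_k+\mathrm{Im}\,(2h\,e^{-i\varphi_k})+\sigma\xi_k(t)
\end{equation}
with Gaussian noise, $\langle\xi_k(t)\xi_m(t')\rangle=2\delta_{km}\delta(t-t')$. Let the frequencies be Lorentzian with centre $\Omega_0$ and half-width $\gamma\ge0$, and put $\lambda=i\Omega_0-\gamma$. In the thermodynamic limit the order parameters $a_n=\langle e^{in\varphi}\rangle$ obey
\begin{equation}
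\dot a_n=n(\lambda-\sigma^2n)a_n+n(h\,a_{n-1}-\bar h\,a_{n+1}),\qquad a_0=1 .
\label{mom}
\end{equation}

Circular cumulants~\cite{TGKP} are defined by $\zeta F'/F=\sum_{j\ge1}\varkappa_j\zeta^j$, where $F(\zeta)=\sum_{n\ge0} a_n\zeta^n/n!$. In these variables~(\ref{mom}) becomes
\begin{equation}
\dot\varkappa_j=j\lambda\varkappa_j+h\delta_{1j}
-\bar h\Big(j^2\varkappa_{j+1}+j\sum_{m=1}^{j}\varkappa_m\varkappa_{j+1-m}\Big)
-\sigma^2\Big(j^2\varkappa_j+j\sum_{m=1}^{j-1}\varkappa_m\varkappa_{j-m}\Big).
\label{cum}
\end{equation}
We write $Z=a_1=\varkappa_1$. The OA manifold is $a_n=Z^n$, or $\varkappa_{j\ge2}=0$. For weak noise one formally has $\varkappa_j\sim\sigma^{2(j-1)}$~\cite{TGKP}, so the \emph{plain truncation} $\varkappa_{N+1}=0$ promises an error of order $\sigma^{2N}$.

Tyulkina, Goldobin and Pikovsky~\cite{TGP} reported that plain truncations with $N>2$ can blow up. They proposed two remedies: an artificial dissipation, and a weakening of the terms $j^2\varkappa_{j+1}$. Both alter low-order equations and contain a coefficient that must be tuned. In their simulations both worked for at most $20$ cumulants, and only near the OA manifold. Goldobin and Dolmatova~\cite{GD} then showed that no phase distribution off this manifold has finitely many nonzero cumulants.

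More recent closures keep the phase distribution positive but give up cumulants. Tokunaga~\cite{Tok} sets the higher Verblunsky coefficients to zero and estimates the accuracy in a quasistationary approximation. This is the Bernstein--Szeg\H{o}, or Burg, closure. The closest rigorous result known to us is due to Bal et al.~\cite[Theorem~4.1]{Bal}. For a class of closures including Burg's, they prove positivity and an error $O(N^{-q})$ on finite time intervals, with $q$ set by the smoothness of the data. They allow general drifts and any dimension. However, they need a linear Fokker--Planck equation, nondegenerate noise, a smooth and strictly positive initial density, and sufficiently large $N$. Mean-field coupling, vanishing noise and the synchronized part of a chimera are thus excluded.

Here we show that the accuracy of cumulants can be combined with unconditional stability. The idea of enforcing admissibility of moments with a limiter comes from computational gas dynamics and kinetic theory~\cite{ZS,AS}; admissibility constraints on the first unresolved moments also appear in~\cite{IBLG}. Our contribution is a particular two-stage limiter and its analysis. Section~\ref{s:model} specifies the systems considered. Section~\ref{s:plain} proves that the plain truncation breaks down arbitrarily close to the OA manifold. In section~\ref{s:lim} the limiter is introduced and its stability is proved. Sections~\ref{s:conv} and~\ref{s:near} give error bounds for arbitrary states and for states near the OA manifold, together with lower bounds. Section~\ref{s:concl} concludes.

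\section{Coupled populations and admissible order parameters}
\label{s:model}
We consider finitely many populations, each obeying~(\ref{mom}) with its own field $h=h(t,Z^{(1)},\dots,Z^{(P)})$. For $|Z^{(l)}|\le1$ the fields are assumed continuous, bounded by $H>0$, and Lipschitz in the $Z^{(l)}$ with constant $L$ in the maximum norm. Prescribed forcing has $L=0$. The chimera model of Abrams et al.~\cite{Abrams}, which is the test case of~\cite{TGP}, has
\[
h^{(1,2)}=\tfrac14\big[(1+A)Z^{(1,2)}+(1-A)Z^{(2,1)}\big]e^{-i\alpha},\qquad H=L=\tfrac12\quad(|A|\le1).
\]
The population index is omitted below.

Let $K_N$ be the compact convex set of vectors $a=(a_1,\dots,a_N)$ of moments of probability measures on the unit circle. We call these vectors \emph{admissible}. Probability measures on the closed unit disc give the same set of moments $\langle z^n\rangle$, because a point $z$ has the same moments as the wrapped Cauchy distribution with order parameter $z$.

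By It\^o's formula, the exact solution of~(\ref{mom}) is $a_n(t)=\langle z(t)^n\rangle$, where
\begin{equation}
dz=\big[(\lambda-\sigma^2)z+h-\bar hz^2\big]dt+i\sqrt2\,\sigma z\,dW .
\label{sde}
\end{equation}
The substitution $z=e^{i\psi}w$ with $d\psi=\sqrt2\,\sigma\,dW$ gives the Riccati equation
\begin{equation}
\dot w=\lambda w+g-\bar gw^2,\qquad g=he^{-i\psi}.
\label{ric}
\end{equation}
Hence the closed disc is invariant. The coefficients are Lipschitz there, so the mean-field problem is well posed~\cite{Szn}.

We also use the central moments $\beta_n=\langle(z-Z)^n\rangle$, which are similar to the variables of~\cite{CP}. They are polynomials in $a_1,\dots,a_n$, with $\beta_0=1$ and $\beta_1=0$, and they satisfy
\begin{align}
\dot Z&=(\lambda-\sigma^2)Z+h-\bar h(Z^2+\beta_2),\label{Zeq}\\
\dot\beta_n&=n(\lambda-\sigma^2n-2\bar hZ)\beta_n-n\bar h(\beta_{n+1}-\beta_2\beta_{n-1})
-\sigma^2n(n-1)(2Z\beta_{n-1}+Z^2\beta_{n-2}).\label{beta}
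\end{align}
For $j\ge2$, $\varkappa_j$ is a polynomial in $\beta_2,\dots,\beta_j$, homogeneous of degree $j$ when $\beta_n$ is given weight $n$. All these changes of variables are triangular. In particular,
\begin{equation}
a_{N+1}=p(a)+N!\,\varkappa_{N+1}=b(a)+\beta_{N+1},
\label{tri}
\end{equation}
with polynomials $p$ and $b$ in $a_1,\dots,a_N$. The first $N$ equations can therefore be closed by prescribing any one of $a_{N+1}$, $\varkappa_{N+1}$ and $\beta_{N+1}$. Throughout, $N\ge2$, and $C$ denotes positive constants that may change from line to line.

\section{Breakdown of the plain truncation}
\label{s:plain}
The factor $N!$ in~(\ref{tri}) means that dropping a small cumulant can produce a huge order parameter. This gives a dynamical counterpart of the obstruction found in~\cite{GD}.

\begin{proposition}\label{p:plain}
Let one population start off the OA manifold, with $h\ne0$ at $t=0$. There is a constant $C$ such that, for infinitely many $N$, the plain truncation has no solution on $[0,C^N/N!]$ with $|a_n|\le1$ for all $n\le N$ and all populations.
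\end{proposition}
\begin{pf}
At $t=0$ the function $F$ is entire and $|F|\le e^{|\zeta|}$. If it had no zeros, Hadamard's theorem would give $F=e^{Z\zeta}$, an OA state. So $\zeta F'/F$ has a finite radius of convergence, and $|\varkappa_{N+1}(0)|\ge2q^N$ for some $q>0$ and infinitely many $N$. We let $N\to\infty$ along this sequence.

We have $p=(N+1)a_1a_N-N!\,k(a_1,\dots,a_{N-1})$, where $k$ is the value of $\varkappa_{N+1}$ when $a_n=0$ for $n\ge N$. Hence $|k|\ge q^N$ at $t=0$ for large $N$. If all $|a_n|\le2$ and $|\zeta|\le1/5$, then $|F-1|<1/2$ and $|\zeta F'|<1/2$. By Cauchy's estimates $|k|\le5^{N+1}$ there, and $k$ has Lipschitz constant $5^{N+1}$ on the unit polydisc.

Suppose the solution stays in the unit polydisc up to $t_*=(2/q)^N/N!$. Then $\dot a_n=O(N^2)$ for $n<N$. So $k$ changes by $o(q^N)$ and $h$ changes by $o(1)$. Consequently
\[
\dot a_N=N\,N!\,\bar hk+O(N^2)=N\,N!\,\bar h(0)k(0)\,(1+o(1)).
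\]
This gives $|a_N(t_*)-a_N(0)|\ge N2^N|h(0)|(1+o(1))>2$, a contradiction.
\end{pf}

\section{Introducing a limiter in the last equation}
\label{s:lim}
We measure the distance from the OA manifold by $\omega=\max_{2\le n\le N}|\beta_n|^{1/n}$. For $a\in K_N$ define
\[
D_1=\{u:\ |u-b(a)|\le\omega^{N+1/2}\},\qquad D_2=\{u:\ (a,u)\in K_{N+1}\}.
\]
Both sets are closed discs. Let $\Pi_1$ and $\Pi_2$ be the nearest-point projections onto them. The \emph{limited chain} consists of equations~(\ref{cum}) for $j\le N$, closed by
\begin{equation}
\varkappa_{N+1}=\frac{f(a)-p(a)}{N!},\qquad f=\Pi_2\Pi_1\,p .
\label{lim}
\end{equation}
Equivalently, $a_{N+1}=f(a)$. There are three reasons for this choice.
\begin{itemize}
\item The projection $\Pi_2$ keeps the state admissible, and so prevents blow-up.
\item The projection $\Pi_1$ removes the factorial growth of section~\ref{s:plain}. It yields estimates near the OA manifold that are uniform in $N$.
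\item By homogeneity $|p-b|\le C_N\omega^{N+1}$, so $\Pi_1$ is inactive for small $\omega$. Also, $\Pi_2$ cannot increase the distance to an admissible value. The order of the cumulant expansion is therefore kept.
\end{itemize}

The disc $D_2$ is classical~\cite[Chapter~1]{Simon}. The interior of $K_N$ consists of those $a$ whose Toeplitz matrix $(a_{j-k})_{j,k=0}^N$ is positive definite, where $a_{-n}=\bar a_n$. For such $a$, let $\mathcal L$ be the linear functional with $\mathcal L(z^n)=a_n$. Let $\Phi=z^N+\sum_{k<N}\phi_kz^k$ be determined by $\mathcal L(z^{-k}\Phi)=0$ for $0\le k<N$. The zeros of $\Phi$ lie in the unit disc, and $a_{N+1}$ is admissible exactly when $|\mathcal L(z\Phi)|\le\mathcal L(|\Phi|^2)$. So $D_2$ has centre and radius
\[
c=-\sum_{k=0}^{N-1}\phi_ka_{k+1},\qquad \varrho=\mathcal L(|\Phi|^2).
\]
The Bernstein--Szeg\H{o} closure is $a_{N+1}=c$. Levinson's recursion gives $c$ and $\varrho$ in $O(N^2)$ operations, the same order as the sums in~(\ref{cum}). Synchronized and clustered states can lie on the boundary of $K_N$, where the Toeplitz matrix is singular, so we need control up to the boundary.

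\begin{lemma}\label{l:lip}
The functions $c$ and $\varrho$ extend to Lipschitz functions on $K_N$, and they give the centre and radius of $D_2$ everywhere. The closure $f$ is Lipschitz on $K_N$.
\end{lemma}
\begin{pf}
By orthogonality, $a_{N+1}-c=\mathcal L(z\Phi)=\mathcal L(z^{1-N}\Phi^2)$. A variation $d\Phi$ has degree less than $N$, so orthogonality also removes its contribution to the differentials:
\begin{equation}
d\varrho=(d\mathcal L)(|\Phi|^2),\qquad d(a_{N+1}-c)=(d\mathcal L)(z^{1-N}\Phi^2).
\label{diff}
\end{equation}
The moduli of the coefficients of $\Phi$ sum to at most $2^N$. Thus $|dc|,|d\varrho|\le4^N\max_{n\le N}|da_n|$ on the convex interior of $K_N$, and the Lipschitz extensions exist.

At a boundary point the limiting disc lies in $D_2$, because $K_{N+1}$ is closed. Conversely, any $(a,u)\in K_{N+1}$ is the limit of the interior points $(1-\epsilon)(a,u)$, so $u$ lies in the limiting disc.

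Finally, $\omega^{N+1/2}=\max_n|\beta_n|^{(N+1/2)/n}$ is Lipschitz because all the exponents exceed one. Projection onto a disc is jointly Lipschitz in the point, the centre and the radius.
\end{pf}

\begin{theorem}\label{t:stab}
{\rm(a)} For all $N\ge2$, $\gamma\ge0$, $\sigma\ge0$ and all admissible initial data, the limited chain has a unique solution, which exists and is admissible for all $t\ge0$. If $\sigma=0$, a population that starts on the OA manifold stays on it.

{\rm(b)} Let a population have $|Z(0)|\le R<1$. There are $\theta_0>0$ and $C$, depending only on $H,R,T$, such that $\omega(0)+\sigma\sqrt N\le\theta_0$ implies that $\Pi_2$ is inactive and
\[
\omega(t)\le C\big(\omega(0)+\sigma\sqrt N\big),\qquad 0\le t\le T .
\]
If $\gamma>0$, one can take $T=\infty$, with constants depending only on $H,R,\gamma$, and
\[
\omega(t)\le C\big(\omega(0)e^{-\gamma t/2}+\sigma\sqrt N\big).
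\]
\end{theorem}
\begin{pf}
(a) For $a\in K_N$, the vector $(a,f(a))$ consists of moments of a probability measure. Evolve this measure by~(\ref{sde}) with $h$ frozen. Its first $N$ moments trace a curve in $K_N$ whose initial velocity is the vector field of the limited chain. This field therefore lies in the tangent cone of $K_N$, and it is Lipschitz by Lemma~\ref{l:lip}. Nagumo's invariance theorem~\cite{Nag} gives a unique solution in $K_N$, which is global by compactness. On the OA manifold $p=b=Z^{N+1}\in D_1\cap D_2$. For $\sigma=0$ the OA solution thus solves the limited chain, and uniqueness gives invariance.

(b) Put $M=1-|Z|^2$ and work on the maximal initial time interval on which
\begin{equation}
\omega^{1/2}\le\min(M/4,\,s_1).
\label{boot}
\end{equation}
Here $s_1=1$ for finite $T$, and $s_1=\gamma/(6H)$ for $T=\infty$.

We first show that $\Pi_2$ is inactive. After $\Pi_1$ is applied, $|\beta_n|\le\omega^{n/2}\le((1-|Z|)/2)^n$ for $2\le n\le N+1$. On $|z|=1$ define
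\[
\rho(z)=\frac{1-|Z|^2}{|z-Z|^2}+2\Re\sum_{n=2}^{N+1}\frac{\beta_nz}{(z-Z)^{n+1}} .
\]
The complex conjugates of the summands extend to functions that are analytic in the disc and vanish at $0$. By Cauchy's formula, the mean of $G\rho$ over the circle is therefore $G(Z)+\sum_{n=2}^{N+1}\beta_nG^{(n)}(Z)/n!$ for every polynomial $G$. Moreover,
\[
|z-Z|^2\rho\ge(1-|Z|)\Big(1+|Z|-2\sum_{n\ge2}2^{-n}\Big)\ge0 .
\]
So $\rho$ is a probability density with the required $N+1$ moments, and $\Pi_1p\in D_2$.

It follows that $|\beta_{n+1}|\le\omega^{n+1/2}$ for all $n\le N$. Where $\omega>0$, apply~(\ref{beta}) at the indices with $|\beta_n|=\omega^n$. Together with~(\ref{Zeq}), and with $D^+$ denoting the upper right derivative, this gives
\begin{align*}
D^+\omega^2&\le2\omega^2\big[-\gamma-2\Re(\bar hZ)+2H\omega^{1/2}\big]+6\sigma^2N,\\
\dot M&\ge2\gamma(1-M)-2M\Re(\bar hZ)-2H\omega^2 .
\end{align*}
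In particular $\dot M\ge2\gamma(1-M)-3HM$. Hence $M\ge M_0$, where $M_0=(1-R^2)e^{-3HT}$ for finite $T$ and $M_0=\min\{1-R^2,\,2\gamma/(2\gamma+3H)\}$ for $T=\infty$.

For $U=\omega^2/M^2$ the terms with $\Re(\bar hZ)$ cancel. Wherever $U>0$,
\[
D^+U\le2\big(-\gamma+3H\omega^{1/2}\big)U+6\sigma^2N/M_0^2 .
\]
Since $\omega^2\le U$, the two cases give, respectively,
\[
\omega^2\le M_0^{-2}e^{2HT}\big(\omega(0)^2+6\sigma^2NT\big),\qquad
\omega^2\le M_0^{-2}\big(\omega(0)^2e^{-\gamma t}+6\sigma^2N/\gamma\big).
\]
For small $\theta_0$ these bounds and $M\ge M_0$ make~(\ref{boot}) strict. By continuity it holds on the whole time interval.
\end{pf}

Admissibility can also be kept in discrete time by a scaling as in~\cite{ZS}. After an Euler step in the variables $a_n$, divide $a_1,\dots,a_N$ by $1+\max(0,-\ell)$, where $\ell$ is the least eigenvalue of the Toeplitz matrix. This map is locally Lipschitz, takes values in $K_N$ and fixes $K_N$. It therefore preserves the order of the local error and excludes blow-up for any step size.

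\section{Convergence for arbitrary initial states}
\label{s:conv}
From now on a tilde marks the solution of a truncated chain, started from the first $N$ moments of the exact solution. Let $E(T)$ be the maximum of $|\tilde Z-Z|$ over $0\le t\le T$ and over the populations. Define $r(t)$ and, for $\sigma>0$, $\Lambda_n$ by
\[
\dot r=H(1-r^2)-\gamma r,\quad r(0)=0;\qquad \Lambda_n=\prod_{k=1}^n\frac{H}{\gamma+\sigma^2k}.
\]
Then $r(t)\le\tanh Ht<1$ and $\Lambda_n\le(H/\sigma^2)^n/n!$.

\begin{theorem}\label{t:conv}
For all initial distributions, all $N\ge2$ and all $\sigma\ge0$, the limited chain satisfies
\begin{equation}
E(T)\le\frac{4H}{\dot r(T)}\exp\Big(\frac{2LT}{(1-r(T))^2}\Big)\,r(T)^N .
\label{geo}
\end{equation}
If $\sigma>0$, it also satisfies
\begin{equation}
E(T)\le Ce^{CLT}\Lambda_N,\qquad C=C(H,\gamma,\sigma).
\label{fac}
\end{equation}
Both bounds hold for any solution of the first $N$ equations~{\rm(\ref{mom})} with $|\tilde a_n|\le1$ for $n\le N+1$.
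\end{theorem}

For prescribed forcing,~(\ref{fac}) is uniform in time. The last statement covers the Bernstein--Szeg\H{o} closure, to which the proof of Theorem~\ref{t:stab}(a) applies as well.

The proof rests on the sensitivity of $Z(t)$ to the moments at an earlier time $s$. Regard the exact field $h$ as a given function of time, fix $t$, and put $\tau=t-s$. Expand
\begin{equation}
\langle z(t)\,|\,z(s)=z\rangle=\mathrm{const}+\sum_{n\ge1}v_n(\tau)\,z^n/n .
\label{sens}
\end{equation}
The backward Kolmogorov equation for~(\ref{sde}) gives
\begin{equation}
\frac{dv_n}{d\tau}=n\big[(\lambda-\sigma^2n)v_n+h\,v_{n+1}-\bar h\,v_{n-1}\big],\qquad v_0=0,\quad v_n(0)=\delta_{n1},
\label{adj}
\end{equation}
with $h$ evaluated at time $s$. Put $\mu=\gamma+\sigma^2$.

\begin{lemma}\label{l:sens}
The series~{\rm(\ref{sens})} converges on the closed disc, and $|v_n|\le n\,r(\tau)^{n-1}$. If $\sigma>0$, then also $|v_n|\le C\Lambda_ne^{-\mu\tau}$ with $C=C(H,\gamma,\sigma)$.
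\end{lemma}
\begin{pf}
Take $\psi(s)=0$. For each noise path the flow of~(\ref{ric}) is a M\"obius map (cf.~\cite{MMS,CP}):
\[
w(t)=\mathrm{const}+\frac{w(s)}{Y^2\,(1+\chi\,w(s))},\qquad \chi=X/Y .
\]
Here $(X,Y)$ is obtained by integrating from $t$ back to $s$ along the given path $g$:
\[
dX/d\tau=\lambda X/2+\bar gY,\qquad dY/d\tau=gX-\lambda Y/2,\qquad X(0)=0,\quad Y(0)=1 .
\]
The derivative of $|Y|^2-|X|^2$ is $\gamma(|X|^2+|Y|^2)\ge0$, so $|Y|\ge1$ and $|\chi|<1$. From $d\chi/d\tau=\lambda\chi+\bar g-g\chi^2$ we get $D^+|\chi|\le H(1-|\chi|^2)-\gamma|\chi|$, and hence $|\chi|\le r(\tau)$. Expanding in $w(s)$ and averaging proves the first bound.

Let $\sigma>0$. By the first bound, $\sum|v_n|^2/n$ can be differentiated termwise. The terms with $h$ cancel, and the derivative is $-2\sum(\gamma+\sigma^2n)|v_n|^2\le-2\mu\sum|v_n|^2/n$. Thus
\begin{equation}
|v_n|\le\sqrt n\,e^{-\mu\tau}.
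\label{en}
\end{equation}
Put $x=H/\sigma^2$, $\nu=\gamma/\sigma^2$ and $B=1+\nu+x^2$, and fix an integer $n_0\ge2B$. For $n\ge n_0$ let $V_n=C_0\Lambda_n(1-B/n)$, with $C_0$ chosen so that $V_{n_0}=\sqrt{n_0}$. For $n>n_0$,
\begin{equation}
d_nV_n\ge x(V_{n-1}+V_{n+1}),\qquad d_n:=n+\nu-\frac{1+\nu}{n}>2x .
\label{super}
\end{equation}
To see this, divide by $C_0(n+\nu)\Lambda_n=C_0x\Lambda_{n-1}$ and use
\[
\frac{B}{n(n-1)}\ge\frac{1+\nu}{n(n+\nu)}+\frac{x^2}{(n+\nu)(n+1+\nu)} .
\]
Suppose that $e^{\mu\tau}|v_n|-V_n$ has a positive supremum $S$ over $n\ge n_0$ and $0\le\tau\le t$. By the first bound it is attained, and by~(\ref{en}) and the initial data this happens at some $n>n_0$ and $\tau>0$. The $\tau$-derivative there is nonnegative. But~(\ref{adj}) and~(\ref{super}) bound it by $n\sigma^2(2x-d_n)S<0$. Hence $|v_n|\le V_ne^{-\mu\tau}$ for $n\ge n_0$, and~(\ref{en}) covers the remaining $n$.
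\end{pf}

\noindent{\it Proof of Theorem~\ref{t:conv}.}
Let $e_n=\tilde a_n-a_n$ and $\Delta=\tilde h-h$. By~(\ref{mom}) and~(\ref{adj}), the coupling terms telescope:
\[
\frac{d}{ds}\sum_{n=1}^N\frac{v_ne_n}{n}
=-h\,v_{N+1}e_N-\bar h\,v_Ne_{N+1}+\sum_{n=1}^Nv_n\big(\Delta\,\tilde a_{n-1}-\bar\Delta\,\tilde a_{n+1}\big).
\]
The sum on the left vanishes at $s=0$ and equals $e_1(t)$ at $s=t$. Since $|e_n|\le2$ and $|\Delta(s)|\le LE(s)$,
\[
|e_1(t)|\le2H\int_0^t\big(|v_N|+|v_{N+1}|\big)d\tau+2L\int_0^tE(s)\sum_{n}|v_n(t-s)|\,ds .
\]
The function $\dot r$ is positive and decreasing, so $\int_0^Tnr^{n-1}d\tau\le r(T)^n/\dot r(T)$. Also $\sum nr^{n-1}=(1-r)^{-2}$. Gronwall's inequality now gives~(\ref{geo}). The second bound of Lemma~\ref{l:sens} gives~(\ref{fac}) in the same way, because $\Lambda_{N+1}\le x\Lambda_N$ and $\sum\Lambda_n<\infty$.\hfill$\square$\medskip

Because the computed state is always admissible, the theorem can be applied afresh at any time. Every segment of length $T$ of a computed trajectory, however late, is within the stated distance of an exact trajectory.

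The rates cannot be improved substantially by any other closure.

\begin{proposition}\label{p:low}
Take one population with $\Omega_0=0$ and $h\equiv H$, and let $0<\delta\le1$. Any rule that predicts $Z(t)$ from $\varkappa_1(0),\dots,\varkappa_N(0)$ has, for some initial measure on $|z|=\delta$ with zero mean,
\[
E(T)\ge C^{-1}\delta^{N+1}r(T)^N\quad(\sigma=0),\qquad
E(T)\ge C^{-1}\delta^{N+1}\Lambda_N/N^2\quad(\sigma>0,\ T\ge T_0).
\]
Here $C$ and $T_0$ do not depend on $N$ or $\delta$.
\end{proposition}
\begin{pf}
Let $z(0)=\delta e^{i\varphi}$, where $\varphi$ has density $[1\pm\cos(N+1)\varphi]/2\pi$. The only nonzero moment with $n\ge1$ is $a_{N+1}=\pm\delta^{N+1}/2$, so the rule cannot distinguish the two states. By~(\ref{sens}), its error for one of them is at least
\[
\frac{\delta^{N+1}}{2(N+1)}\max_{\tau\le T}|v_{N+1}(\tau)| .
\]
For $\sigma=0$ we have $\chi=r$ and $|v_{N+1}|=(N+1)r^N/Y^2$, which proves the first bound.

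For $\sigma>0$ put $S_0=1/H$ and $S_n=(-1)^{n-1}\int_0^\infty v_n\,d\tau$. Integrating~(\ref{adj}) gives $(n+\nu)S_n=x(S_{n-1}-S_{n+1})$ for $n\ge1$. This is the recurrence of the modified Bessel functions. The sequence $S_n$ is bounded by Lemma~\ref{l:sens}, so
\[
S_n=\frac{I_{n+\nu}(2x)}{H\,I_\nu(2x)}\ge\frac{x^{n+\nu}}{H\,I_\nu(2x)\,\Gamma(n+\nu+1)}=C^{-1}\Lambda_n .
\]
By Lemma~\ref{l:sens} again, there is a $T_0$ independent of $n$ with $\int_{T_0}^\infty|v_n|\,d\tau\le S_n/2$. Hence $\max_{\tau\le T_0}|v_{N+1}|\ge S_{N+1}/(2T_0)\ge C^{-1}\Lambda_N/N$.
\end{pf}

\section{Accuracy near the Ott--Antonsen manifold}
\label{s:near}
For weak noise and weak heterogeneity the worst-case rates are slow, and the benefit of cumulants lies in the smallness of the distance from the OA manifold. We say that an initial state has \emph{spread} $\delta$ if it is represented by a measure on the disc with $|z-Z|\le\delta$. The two-bunch states $a_n=q_1b_1^n+q_2b_2^n$ used in~\cite{TGP} have spread $\max(q_1,q_2)|b_1-b_2|$. A synchronized population has spread $0$.

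\begin{theorem}\label{t:near}
Let all populations start with spread $\delta\le1$, and let $\sigma\le1$.

{\rm(a)} With $C$ independent of $\delta$, $\sigma$ and the initial state, the limited chain satisfies
\[
E(T)\le C\,(\delta^2+\sigma^2)(\delta+\sigma^2)^{N-1}.
\]

{\rm(b)} If $|Z(0)|\le R<1$ in every population, then
\[
E(T)\le\big[C(\delta+\sigma\sqrt N)\big]^{N+1/2},
\]
where $C=C(H,L,R,T)$ does not depend on $N$. For $\sigma=0$, populations that start on the OA manifold need not satisfy $|Z(0)|\le R$.
\end{theorem}
\begin{pf}
Let $Q$ solve~(\ref{ric}) with $g$ replaced by $h$ and $Q(0)=Z(0)$. Take $\psi(0)=0$. Then $D^+|w-Q|\le2H|w-Q|+2H|\psi|$ and $|z-w|\le|\psi|$, so $|z-Q|\le e^{2HT}(\delta+\max_{t\le T}|\psi|)$. Doob's inequality and the Gaussian moments of $\psi$ give, for the exact solution,
\begin{equation}
|\beta_n(t)|\le\big[C(\delta+\sigma\sqrt n)\big]^n,\qquad n\ge2,\quad t\le T,\quad C=C(H,T).
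\label{cm}
\end{equation}

(a) Put $\eta=\delta^2+\sigma^2$ and $\varepsilon=\delta+\sigma^2$, so that $\sigma^2\le\eta\le\varepsilon\le2$. By~(\ref{cm}) and homogeneity, $\varkappa_j=O(\eta^{j/2})$. We show by induction on $k\ge0$ that, uniformly on $[0,T]$,
\begin{equation}
\varkappa_j=O\big(\eta\,\varepsilon^{\min(j-2,k)}\big)\qquad\mbox{for each }j\ge2 .
\label{hier}
\end{equation}
The case $k=0$ is immediate. Assume~(\ref{hier}) for $k-1$. This covers $j\le k+1$, while the bound $O(\eta^{j/2})$ covers $j\ge2k+2$. Treat $j=2k+1,\dots,k+2$ in descending order. In~(\ref{cum}) the coefficient of $\varkappa_j$ is bounded, and $\varkappa_{j+1}=O(\eta\varepsilon^k)$ is already known. The remaining terms are
\begin{align*}
\varkappa_m\varkappa_{j+1-m}&=O(\eta^2\varepsilon^{k-1})&&(2\le m\le j-1),\\
\sigma^2\varkappa_1\varkappa_{j-1}&=O(\sigma^2\eta\,\varepsilon^{k-1}),\\
\sigma^2\varkappa_m\varkappa_{j-m}&=O(\sigma^2\eta^2\varepsilon^{\max(k-2,0)})&&(2\le m\le j-2).
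\end{align*}
All are $O(\eta\varepsilon^k)$, and so is $\varkappa_j(0)=O(\delta^j)$. Gronwall's inequality completes the induction. In particular, $\varkappa_{N+1}=O(\eta\varepsilon^{N-1})$.

Since $E\le2$, we may assume that $\delta+\sigma$ is small. By~(\ref{cm}), $\Pi_1$ is then inactive at the exact moments $a(t)$. The exact $a_{N+1}$ lies in $D_2$, so
\[
|f(a)-a_{N+1}|\le|p(a)-a_{N+1}|=N!\,|\varkappa_{N+1}|=O(\eta\varepsilon^{N-1}).
\]
The exact moments thus solve the limited chain up to a residual of this size. Lemma~\ref{l:lip} and Gronwall's inequality prove~(a).

(b) Put $\theta=\delta+\sigma\sqrt N$. By enlarging $C$, we may assume that $\theta$ is below a threshold independent of $N$. In particular $\sigma^2N\le1$. By~(\ref{cm}) and Theorem~\ref{t:stab}, both the exact and the computed solution have $|\beta_n|\le1$ for $n\le N$ and $|\beta_{N+1}|\le(C\theta)^{N+1/2}\le1$.

Let $y$ be the maximum of $|\tilde Z-Z|$ and $|\tilde\beta_n-\beta_n|$ over $2\le n\le N$ and over the populations. Subtract the two copies of~(\ref{Zeq}) and~(\ref{beta}). The diagonal coefficients $n(\lambda-\sigma^2n)$ have nonpositive real part and do not increase $y$. The rest of each equation consists of a bounded number of monomials of bounded degree in $h,\bar h,Z,\beta_k$, with coefficients of modulus at most $2N$. Therefore
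\[
D^+y\le CNy+2NH(C\theta)^{N+1/2},\qquad y(0)=0 .
\]
So $y\le2NHT\,e^{CNT}(C\theta)^{N+1/2}$, which is~(b) with a larger constant.
\end{pf}

For $\delta=0$, estimate~(\ref{hier}) proves the hierarchy predicted in~\cite{TGKP} on finite time intervals, and~(a) gives the full order $\sigma^{2N}$. For $\sigma=0$, the order $\delta^{N+1}$ is optimal by Proposition~\ref{p:low}. Part~(b) shows that, for small $\delta$ and $\sigma^2N$, additional cumulants improve the error bound in a vicinity of the OA manifold that does not shrink with $N$.

Admissibility alone does not give this accuracy.

\begin{proposition}\label{p:bs}
Take one population with $\sigma=0$ and constant $h\ne0$. Let it start from two equal bunches at $Z_0\pm\delta$, where $0<|Z_0|<1$. For every $N\ge2$, the Bernstein--Szeg\H{o} closure gives
\[
\tilde Z(t)-Z(t)=-(-\bar ht)^NZ_0^{N-1}\,\delta^2\,\big(1+O(t+\delta)\big)\qquad(t,\delta\to0).
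\]
\end{proposition}
\begin{pf}
The exact state remains a pair of equal bunches. Thus $a_n=Z^n+\binom n2Z^{n-2}\beta_2+O(\delta^4)$, with $\beta_2=\delta^2(1+O(t))$. At the OA state with order parameter $Z$ we have $\Phi=z^{N-1}(z-Z)$ and $a_{N+1}=c$. Since $c$ is smooth in the interior of $K_N$, formula~(\ref{diff}) gives
\[
a_{N+1}-c(a)=\tfrac12\beta_2\,\partial_z^2\big[z^{N-1}(z-Z)^2\big]_{z=Z}+O(\delta^4)=Z^{N-1}\beta_2+O(\delta^4).
\]
Gronwall's inequality yields $e_n=O(\delta^2t)$ for $n\le N$. Hence $e_{N+1}=c(\tilde a)-a_{N+1}=-Z_0^{N-1}\delta^2(1+O(t+\delta))$. The errors $e_1,\dots,e_N$ obey the linear tridiagonal system~(\ref{mom}) with $e_0=0$, forced by $-N\bar he_{N+1}$ in its last equation. The $(1,N)$ entry of its propagator is $(-\bar h\tau)^{N-1}(1+O(\tau))$. Duhamel's formula gives the claim.
\end{pf}

At any fixed small $t>0$, this error is of order $\delta^2$ however many moments are kept. For the same problem the error of the limited chain is $O(\delta^{N+1})$.

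\section{Conclusion}
\label{s:concl}
The restrictions found in~\cite{TGP}, on the number of cumulants and on the distance from the OA manifold, can both be removed by changing one term in the last equation of the chain. The closure~(\ref{lim}) needs no tuning and keeps the state admissible for all time. It converges for every initial distribution at essentially the best worst-case rate, and it keeps the high order of the cumulant expansion near the OA manifold. Stability and convergence hold for mean-field systems, including the chimera model with a fully synchronized subpopulation.

The results are analytical. We report no simulations and have not studied rounding errors at large $N$. The error bounds for mean-field coupling grow with the time interval, and Theorem~\ref{t:near}(b) does not cover a noisy population that starts in full synchrony. Coupling through higher harmonics, which is treated in~\cite{Tok,Bal}, is outside the present analysis.

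\section*{References}
\begin{thebibliography}{99}
\bibitem{Winfree} Winfree A T 1967 {\it J. Theor. Biol.} {\bf 16} 15
\bibitem{Kuramoto} Kuramoto Y 1984 {\it Chemical Oscillations, Waves, and Turbulence} (Berlin: Springer)
\bibitem{WS} Watanabe S and Strogatz S H 1994 {\it Physica} D {\bf 74} 197
\bibitem{MMS} Marvel S A, Mirollo R E and Strogatz S H 2009 {\it Chaos} {\bf 19} 043104
\bibitem{OA} Ott E and Antonsen T M 2008 {\it Chaos} {\bf 18} 037113
\bibitem{CP} Cestnik R and Pikovsky A 2022 {\it Phys. Rev. Lett.} {\bf 128} 054101; {\it Chaos} {\bf 32} 113126
\bibitem{TGKP} Tyulkina I V, Goldobin D S, Klimenko L S and Pikovsky A 2018 {\it Phys. Rev. Lett.} {\bf 120} 264101
\bibitem{TGP} Tyulkina I V, Goldobin D S and Pikovsky A 2019 Stabilization of direct numerical simulation for finite truncations of circular cumulant expansions {\it Preprint} arXiv:1905.10133
\bibitem{GD} Goldobin D S and Dolmatova A V 2019 {\it Phys. Rev. Research} {\bf 1} 033139
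\bibitem{Tok} Tokunaga K 2026 Low-dimensional reduction theory for populations of globally coupled phase oscillators with multiharmonic coupling: a method based on OPUC theory {\it Preprint} arXiv:2604.14611
\bibitem{Bal} Bal G, Ma S, Zhang S and Zhang Z 2026 Convergence analysis of a recursive polynomial chaos moment closure for stochastic differential equations on the torus {\it Preprint} arXiv:2612.30245
\bibitem{ZS} Zhang X and Shu C-W 2010 {\it J. Comput. Phys.} {\bf 229} 8918
\bibitem{AS} Alldredge G and Schneider F 2015 A realizability-preserving discontinuous Galerkin scheme for entropy-based moment closures for linear kinetic equations in one space dimension {\it Preprint} arXiv:1501.03660
\bibitem{IBLG} Iwasaki K, Bloch A, Lee T and Ghaffari M 2026 The score Kalman filter {\it Preprint} arXiv:2605.16644
\bibitem{Abrams} Abrams D M, Mirollo R, Strogatz S H and Wiley D A 2008 {\it Phys. Rev. Lett.} {\bf 101} 084103
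\bibitem{Szn} Sznitman A-S 1991 Topics in propagation of chaos {\it Lecture Notes in Mathematics} vol 1464 (Berlin: Springer) p 165
\bibitem{Simon} Simon B 2005 {\it Orthogonal Polynomials on the Unit Circle, Part 1} (Providence, RI: American Mathematical Society)
\bibitem{Nag} Nagumo M 1942 {\it Proc. Phys.-Math. Soc. Japan} {\bf 24} 551
\end{thebibliography}
\end{document}
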